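\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\efpo}{\textup{\textsc{EFPO}}\xspace}
\newcommand{\ssi}{\textup{\textsc{SubsetSumInterval}}\xspace}
\newcommand{\yes}{\textup{\textsc{Yes}}\xspace}
\newcommand{\no}{\textup{\textsc{No}}\xspace}
\newcommand{\Stwo}{\Sigma_2^{\mathrm p}}
\newcommand{\classP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}

\begin{document}

\title{Envy-Free and Pareto-Optimal Allocations:\\ $\Stwo$-Completeness with Three Agents or Any Three Values}
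\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding whether indivisible goods can be allocated in an envy-free and Pareto-optimal way among agents with additive valuations.
Bu and Tao recently proved that this problem is $\Stwo$-complete for six agents, and also for arbitrarily many agents with item values in $\{0,1,2\}$.
We strengthen both results.

First, the problem is $\Stwo$-complete for three agents, even if two of them are identical and the third disagrees with them on only two items.
With two agents, or with only one disputed item, it is in $\NP$.
Second, we classify the problem for every fixed finite set of non-negative integer item values: it is in $\classP$ for one value, $\NP$-complete for any two values, and $\Stwo$-complete for any three or more.
Third, for the values $\{0,1,2\}$, it is $\Stwo$-complete even if every item is valued by two agents, every agent values at most four items, and the resulting multigraph has just one pair of parallel edges.
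Without parallel edges, it is in $\NP$.
\end{abstract}

\section{Introduction}
In fair division with indivisible goods, $m$ items must be distributed among $n$ agents who may value them differently.
The standard fairness requirement is \emph{envy-freeness}: nobody would rather have someone else's bundle.
The standard efficiency requirement is \emph{Pareto-optimality}: no reallocation helps one agent without hurting another.
The two cannot always be met together, and we write \efpo for the problem of deciding whether they can in a given instance.
All valuations in this paper are additive.

\efpo asks for \emph{some} envy-free allocation that \emph{every} other allocation fails to dominate, so it belongs to $\Stwo$.
Answering a question of Bouveret and Lang~\cite{BL}, de Keijzer et al.~\cite{dK} proved that it is $\Stwo$-complete.
Bu and Tao~\cite{BT} then obtained the same conclusion under each of two restrictions: there are only six agents, or all item values lie in $\{0,1,2\}$.
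They also showed that the problem with two agents is $\NP$-complete.

These results leave open the cases of three, four, and five agents.
They do not cover other sets of three values, such as $\{0,1,3\}$ or the rating scale $\{1,2,3\}$.
Moreover, in the known hard instances with values $\{0,1,2\}$, neither the number of agents who value an item nor the number of items that an agent values is bounded.
This leads to the following question.
\begin{itemize}
\item[] \emph{How few agents, which item values, and how little competition between agents are enough to make \efpo $\Stwo$-complete?}
\end{itemize}

\subsection{Our Results}
We prove three results, which Table~\ref{tab:results} compares with those of~\cite{BT}.
\begin{enumerate}
\item \efpo is $\Stwo$-complete for every fixed number $n\ge3$ of agents, even if $n-1$ agents are identical and the remaining agent disagrees with them on only two items (Theorem~\ref{thm:agents}).
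\item For every fixed choice of integers $0\le a<b<c$, \efpo is $\Stwo$-complete when all item values lie in $\{a,b,c\}$. For every fixed pair of values it is $\NP$-complete (Theorem~\ref{thm:values}).
\item With values in $\{0,1,2\}$, \efpo is $\Stwo$-complete when the agents are the vertices and the items are the edges of a multigraph of maximum degree $4$. One pair of parallel edges suffices, and only one edge needs to be valued differently by its two endpoints (Theorem~\ref{thm:graph}).
\end{enumerate}

\begin{table}[t]
\centering\small
\renewcommand\arraystretch{1.15}
\begin{tabular}{|l||c|c|c|}
\hline
Restricted quantity & In $\NP$ & $\Stwo$-complete (here) & $\Stwo$-complete in~\cite{BT}\\
\hline\hline
agents & $2$ & $3$ & $6$\\
disputed items & $1$ & $2$ & unbounded\\
\hline
set of item values & any two & any three & $\{0,1,2\}$\\
\hline
\multicolumn{4}{|l|}{\emph{With values in $\{0,1,2\}$:}}\\
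\hline
agents valuing an item & $1$ & $2$ & unbounded\\
pairs of parallel edges & $0$ & $1$ & --\\
asymmetric edges & $0$ & $1$ & --\\
\hline
\end{tabular}
\caption{Thresholds for the $\Stwo$-completeness of \efpo. The last two rows concern graphical instances. The formal statements are collected in Sect.~\ref{sec:combine}.}
\label{tab:results}
\end{table}

Every threshold in Table~\ref{tab:results} is optimal unless $\NP=\coNP$.
We do not know whether the degree bound $4$ can be lowered to $3$.
Our constructions also show that checking Pareto-optimality is $\coNP$-complete for every fixed set of three values, and on simple graphs of maximum degree $3$ with values in $\{0,1,2\}$ (Theorem~\ref{thm:checking}).

Sect.~\ref{sec:overview} explains the ideas and introduces the problems we reduce from.
The $\Stwo$-hardness proofs are in Sect.~\ref{sec:agents} and Sect.~\ref{sec:values}, and the remaining proofs are in Sect.~\ref{sec:other} and Sect.~\ref{sec:checking}.

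\subsection{Related Work}
\paragraph{Envy-Freeness with Pareto-Optimality.}
The closest work is that of Bu and Tao~\cite{BT}, who also treat non-additive valuations and social welfare optimality.
Bouveret and Lang~\cite{BL} prove that \efpo is $\NP$-complete for the values $\{0,1\}$.
Bliem et al.~\cite{BBN} study its parameterized complexity in terms of the numbers of agents, items, and distinct values.
Lim et al.~\cite{LNT} transfer its $\Stwo$-hardness to a version of envy-freeness up to any item.

\paragraph{Checking Pareto-Optimality.}
This problem is $\coNP$-complete~\cite{dK}.
Aziz et al.~\cite{ABLLM} solve it in polynomial time when there are two item values, and prove hardness for three values that depend on the input size.
Bu and Tao~\cite{BT} prove hardness for the fixed set $\{0,1,2\}$.
Jin and Tao~\cite{JT} study the case where each agent has her own two values.

\paragraph{Fair Division on Graphs.}
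Christodoulou et al.~\cite{CFKS} introduced the model in which items are edges, valued only by their endpoints.
Misra and Sethia~\cite{MS} characterize the envy-free orientations of simple graphs and show that deciding their existence is $\NP$-hard; see~\cite{KNPSV} for parameterized results that include multigraphs.
Li et al.~\cite{LSW} prove $\NP$-hardness for combining Pareto-optimality with a relaxation of proportionality.
We are not aware of an earlier $\Stwo$-hardness result for \efpo in this model.

\section{Preliminaries}
\subsection{Fair Division Model}
An instance consists of a set $N$ of $n$ agents, a set $M$ of items, and a non-negative integer $v_i(g)$, written in binary, for each $i\in N$ and $g\in M$.
For $X\subseteq M$, let $v_i(X)=\sum_{g\in X}v_i(g)$.
An \emph{allocation} $A=(A_i)_{i\in N}$ splits all of $M$ into disjoint, possibly empty, \emph{bundles}.
The \emph{utility} of agent $i$ is $v_i(A_i)$, and the \emph{social welfare} is the sum of the utilities.

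\begin{definition}
An allocation $A$ is \emph{envy-free} if $v_i(A_i)\ge v_i(A_j)$ for all $i,j\in N$.
\end{definition}

\begin{definition}
An allocation $B$ \emph{dominates} $A$ if $v_i(B_i)\ge v_i(A_i)$ for all $i\in N$, with strict inequality for some $i$. An allocation that nothing dominates is \emph{Pareto-optimal}.
\end{definition}

An allocation is \emph{non-wasteful} if every item that somebody values positively is held by such an agent.
Any allocation can be made non-wasteful without lowering a utility, and every Pareto-optimal allocation is non-wasteful.
An allocation of maximum social welfare is Pareto-optimal.

\subsection{The EFPO Problem and Its Restrictions}
An instance is a \yes instance of \efpo if it has an allocation that is envy-free and Pareto-optimal.
An item is \emph{disputed} if two agents value it differently.
An instance \emph{has values in $S$} if $v_i(g)\in S$ for all $i$ and $g$.

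An instance is \emph{graphical} if every item has positive value for exactly two agents, its \emph{endpoints}.
We view it as a multigraph whose vertices are the agents and whose edges are the items.
An edge is \emph{asymmetric} if its endpoints value it differently.
An \emph{orientation} gives every edge to one of its endpoints.

\section{How EFPO Moves from the First Level to the Second}\label{sec:overview}
\subsection{Overview of the Reductions}
This subsection is informal.
\efpo lies in $\NP$ if Pareto-optimality is easy to check, or if Pareto-improvements preserve envy-freeness.
A hard instance must avoid both properties.
In addition, whether an allocation is Pareto-optimal depends only on its utility vector, so the existential choice has to be visible in the utilities.

\paragraph{Three agents.}
Two identical agents must receive the same utility, and we store the entire existential choice in this one number.
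Envy towards and from the third agent confines it to an exponentially long interval.
One item is worth an extra $\frac12$ to the identical agents, so envy-freeness forces it into the third agent's bundle.
The lost $\frac12$ can be recovered by a Pareto-improvement exactly when a subset-sum equation, whose target depends on the stored number, is solvable.

\paragraph{Three values.}
We build a multigraph with a target utility for each vertex, such that the orientations meeting all targets correspond to the solutions of a Boolean system.
The utilities reveal only the existential variables and one further variable, the \emph{switch}.
Turning the switch on is a Pareto-improvement, but it creates envy.

When all three values are positive, even a Pareto-optimal allocation may give an item to an agent who is not one of its endpoints.
We exclude this by counting.
Envy-freeness gives a lower bound on each utility, and the whole gap between these bounds and the maximum social welfare is used up by the gadgets that reveal the variables.
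No welfare is left to pay for a misplaced item.

\paragraph{Ideas from earlier work.}
From Bu and Tao~\cite{BT} we take the use of identical agents together with a fractional value.
We also follow their plan of first building an almost symmetric graph with utility targets, and then enforcing the targets with auxiliary agents and private items.
Trading one item for a subset of exactly matching value is the usual way to show that checking Pareto-optimality is hard~\cite{ABLLM,BT}.
Selecting a number from an interval by padded powers of two follows Caprara et al.~\cite{CCLW}.
Our variable rings are modeled on the classical reduction to three-dimensional matching~\cite{GJ}, and for the values $1$ and $2$ their vertices are the \textsc{And} vertices of constraint logic~\cite{HD}.

\subsection{The Source Problems}
We start from the following $\Stwo$-complete problem~\cite{Sto,Wra}.

\begin{problem}\label{prob:cnf}
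Given a 3CNF formula $\phi(x,y)$ with $x=(x_1,\ldots,x_r)$, decide:
\begin{itemize}[leftmargin=3.5em]
\item[\yes:] there is $\alpha\in\{0,1\}^r$ such that $\phi(\alpha,\cdot)$ is unsatisfiable;
\item[\no:] $\phi(\alpha,\cdot)$ is satisfiable for every $\alpha\in\{0,1\}^r$.
\end{itemize}
\end{problem}

We assume that $\phi$ has at least one clause and that every variable occurs in it.
A \emph{one-in-three system} is a list of \emph{constraints}, each a triple of literals on three distinct variables.
A \emph{solution} is an assignment that makes exactly one literal of each constraint true.
If the variables include $x_0,\ldots,x_r$, we call $\beta=(\beta_0,\ldots,\beta_r)\in\{0,1\}^{r+1}$ \emph{extendable} if some solution has $(x_0,\ldots,x_r)=\beta$.
The next proposition adds a switch $x_0$ to a standard variant of Schaefer's reduction~\cite{Sch}.

\begin{proposition}\label{prop:switch}
From $\phi$ one can compute in polynomial time a one-in-three system $\Psi$, whose variables include $x_0,\ldots,x_r$ and each occur at least twice, such that for every $\alpha\in\{0,1\}^r$:
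\begin{enumerate}[label=(\roman*)]
\item $(0,\alpha)$ is extendable, and a solution extending it can be found in polynomial time;
\item $(1,\alpha)$ is extendable if and only if $\phi(\alpha,\cdot)$ is satisfiable.
\end{enumerate}
\end{proposition}
\begin{proof}
Replace each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ by the clauses $\neg x_0\vee\lambda_1\vee w$ and $\neg w\vee\lambda_2\vee\lambda_3$, where $w$ is a fresh variable.
If $x_0=0$, then $w=0$ satisfies both.
If $x_0=1$, then some value of $w$ satisfies both exactly when the original clause holds.

Next, replace each resulting clause $\lambda_1\vee\lambda_2\vee\lambda_3$ by the constraints
\[
(\neg\lambda_1,w_1,w_2),\qquad(\lambda_2,w_2,w_3),\qquad(\neg\lambda_3,w_3,w_4),
\]
with four fresh variables.
If the clause is false, the outer constraints force $w_2=w_3=0$, and the middle one fails.
Otherwise all three are met by taking $(w_1,\ldots,w_4)$ to be $(\lambda_1,0,0,\lambda_3)$ if $\lambda_2$ is true, $(0,1,0,\lambda_3)$ if $\lambda_2$ is false and $\lambda_1$ is true, and $(0,0,1,0)$ if only $\lambda_3$ is true.
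Finally, list every constraint twice.
\end{proof}

For three agents we use a problem of Eggermont and Woeginger~\cite{EW}, who proved it $\Stwo$-complete. We include a short hardness proof for the form we need.

\begin{problem}[\ssi]\label{prob:ssi}
Given positive integers $d_1,\ldots,d_k,R$ in binary and $r\ge1$ in unary, decide whether there is $z\in\{0,\ldots,2^r-1\}$ such that no subcollection of $d_1,\ldots,d_k$ sums to $R+z$.
\end{problem}

\begin{proposition}[\cite{EW}]\label{prop:ssi}
\ssi is $\Stwo$-hard.
\end{proposition}
\begin{proof}
Take an instance of Problem~\ref{prob:cnf}, with $r\ge1$ without loss of generality, and its system $\Psi$.
Use one base-$4$ digit for each variable and each constraint.
For each literal $\lambda\ne\neg x_0$, let $D_\lambda$ have digit $1$ at the variable of $\lambda$ and at every constraint containing $\lambda$, and digit $0$ elsewhere.
Put $d_\lambda=2^rD_\lambda+2^{j-1}$ if $\lambda=x_j$ with $1\le j\le r$, and $d_\lambda=2^rD_\lambda$ otherwise.
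Let $R$ be $2^r$ times the number with all digits $1$.
Each digit receives at most three ones and the terms $2^{j-1}$ total less than $2^r$, so no carries occur.
Hence the numbers of a set of literals sum to $R+\sum_{j=1}^r\alpha_j2^{j-1}$ exactly when these are the true literals of a solution extending $(1,\alpha)$.
Proposition~\ref{prop:switch}(ii) completes the proof.
\end{proof}

\section{EFPO with Three Additive Agents}\label{sec:agents}

\begin{lemma}\label{lem:agents}
For every fixed $n\ge3$, \efpo with $n$ agents is $\Stwo$-hard, even if all values are positive, agents $1,\ldots,n-1$ are identical, and only two items are disputed.
\end{lemma}
\begin{proof}
Let $(d_1,\ldots,d_k,R,r)$ be an instance of \ssi, and put $L=R+2^r$.
Every item gets a positive integer \emph{weight} $\omega$. We first create the following items.
\begin{itemize}
\item $k$ \emph{number items}, of weights $d_1,\ldots,d_k$.
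\item $n-1$ \emph{kits}. For each $j=0,\ldots,r-1$, a kit contains a pair of items of weights $L$ and $L+2^j$.
\item An item $h$ of weight $rL-R$.
\end{itemize}
Define $Z$ so that these items weigh $Z-1$ in total. We then add the following items.
\begin{itemize}
\item $n-1$ \emph{big items}, each of weight $Z$.
\item An item $g$ of weight $nrL$.
\end{itemize}
With $T=Z+rL$, the total weight is $nT-1$.

Each agent values each item at its weight, with two exceptions:
\[
v_1(h)=\cdots=v_{n-1}(h)=\omega(h)+\tfrac12,\qquad v_n(g)=\omega(g)+n2^r.
\]
Doubling all values makes them integers. The construction takes polynomial time, and only $g$ and $h$ are disputed.

Say that an allocation $A$ has \emph{level} $z$ if $g,h\in A_n$ and $\omega(A_1)=\cdots=\omega(A_{n-1})=T+z$.
Every level $z\in\{0,\ldots,2^r-1\}$ occurs.
Indeed, give each agent $i<n$ a big item and one item from each pair of the $i$-th kit, chosen according to the binary digits of $z$, and give the rest to agent $n$.

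\begin{proposition}\label{prop:level-ef}
An allocation is envy-free if and only if it has a level $z\in\{0,\ldots,2^r-1\}$.
\end{proposition}
\begin{proof}
In an envy-free allocation, the $n-1\ge2$ identical agents have equal utilities.
If one of them held $h$, hers would be the only non-integer among these utilities.
So both conditions in the statement imply that $h\in A_n$ and that $A_1,\ldots,A_{n-1}$ have a common weight $T+z$ with $z\in\mathbb Z$.
Consider any such allocation. Then
\[
\omega(A_n)=nT-1-(n-1)(T+z)=(T+z)-(nz+1).
\]
The identical agents envy nobody exactly when $nz+1\ge\frac12$, that is, when $z\ge0$.
In that case $A_n$ is strictly lighter than every other bundle, so agent $n$ is envious unless $g\in A_n$.
If $g\in A_n$, she envies nobody exactly when $n2^r\ge nz+1$, that is, when $z<2^r$.
\end{proof}

\begin{proposition}\label{prop:level-po}
An allocation $A$ of level $z\in\{0,\ldots,2^r-1\}$ is dominated if and only if some subcollection of $d_1,\ldots,d_k$ sums to $R+z$.
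\end{proposition}
\begin{proof}
Suppose such a subcollection exists.
Give agent $1$ the corresponding number items, a big item, and $h$. These weigh $(R+z)+Z+(rL-R)=T+z$.
Give agents $2,\ldots,n-1$ bundles of weight $T+z$ made from big items and kits as above.
Give agent $n$ the rest, which contains $g$ and weighs $\omega(A_n)$.
Compared with $A$, agent $1$ gains $\frac12$ and no other utility changes.

Conversely, suppose $B$ dominates $A$.
The social welfare of any allocation equals $nT-1$, plus $n2^r$ if agent $n$ holds $g$, plus $\frac12$ if agent $n$ does not hold $h$.
Since $B$ has larger social welfare than $A$, we have $g\in B_n$ and $h\notin B_n$; say $h\in B_1$.
Weights are integers, so $v_i(B_i)\ge v_i(A_i)$ implies $\omega(B_i)\ge\omega(A_i)$ for every $i$, including $i=1$.
The total weight is fixed, so these are all equalities. In particular,
\[
\omega(B_1\setminus\{h\})=T+z-(rL-R)=Z+(R+z),\qquad\text{where }0<R+z<L<Z.
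\]
The set $B_1\setminus\{h\}$ does not contain $g$.
It would weigh less than $Z$ without a big item and at least $2Z$ with two, so it contains exactly one.
Its other items weigh $R+z<L$ in total, so none belongs to a kit.
They are therefore number items of total weight $R+z$.
\end{proof}

By the two propositions, an envy-free and Pareto-optimal allocation exists if and only if $R+z$ is not a subset sum for some $z\in\{0,\ldots,2^r-1\}$.
The lemma follows from Proposition~\ref{prop:ssi}.
\end{proof}

\section{EFPO under Tri-Valued Additive Valuations}\label{sec:values}
Fix integers $0\le a<b<c$, an instance $\phi$ of Problem~\ref{prob:cnf}, and the system $\Psi$ of Proposition~\ref{prop:switch}.
Sect.~\ref{sec:core} turns $\Psi$ into a multigraph with utility targets.
Sect.~\ref{sec:abc} enforces the targets using the values $a,b,c$, and Sect.~\ref{sec:graph} enforces them within a sparse multigraph when $(a,b,c)=(0,1,2)$.

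\subsection{The Core Multigraph}\label{sec:core}
Let $p=b/\gcd(b,c)$, $q=c/\gcd(b,c)$, and $\delta=c-b$.
Then $p$ and $q$ are coprime, $1\le p<q\le c$, and $pc=qb$.

Every item of the \emph{core} has two endpoints and is either \emph{light}, of weight $b$, or \emph{heavy}, of weight $c$.
Both endpoints value it at its weight, with a single exception stated below.
Every core agent $i$ has a \emph{target} $\tau_i=k_ib$ with $k_i\in\{1,2,q\}$.

\paragraph{Cells and rings.}
Each variable of $\Psi$ gets one \emph{cell} for each of its occurrences.
In addition, each of $x_0,\ldots,x_r$ gets a \emph{reading cell}, and $x_0$ gets an \emph{alarm cell}.
Arrange the cells of each variable $w$, of which there are at least two, in a cyclic order.
A cell of $w$ consists of two \emph{ring agents} with target $qb$, labeled $w$ and $\neg w$, and the following items:
\begin{itemize}
\item $p$ heavy items and $q-2$ light items between its two agents;
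\item a light \emph{link} between its agent labeled $w$ and the agent labeled $\neg w$ in the next cell;
\item two light \emph{ports}, one at each of its agents. A port carries the label of that agent, and its other endpoint, the \emph{outer endpoint}, is specified below.
\end{itemize}
Thus every ring agent is an endpoint of exactly $p$ heavy items and $q$ light items.

\paragraph{Outer agents.}
The remaining agents and items are as follows; see Fig.~\ref{fig:core}.
\begin{itemize}
\item Each constraint $C=(\lambda_1,\lambda_2,\lambda_3)$ has an agent $e_C$ with target $b$ and an agent $e'_C$ with target $2b$.
In the cell for the occurrence $\lambda_\ell$, the port labeled $\lambda_\ell$ leads to $e_C$ and the port labeled $\neg\lambda_\ell$ leads to $e'_C$.
\item Each $j\in\{0,\ldots,r\}$ has two \emph{readers} $s_j^0$ and $s_j^1$ with target $b$, joined by a heavy \emph{token} $t_j$.
In the reading cell of $x_j$, the port labeled $x_j$ leads to $s_j^0$ and the port labeled $\neg x_j$ leads to $s_j^1$.
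The single exception is that $s_0^0$ values $t_0$ at $b$ rather than $c$.
\item An agent $o$ with target $b$ and an agent $o'$ with target $2b$ are joined by two light \emph{alarm items}.
In the alarm cell, the port labeled $x_0$ leads to $o$ and the port labeled $\neg x_0$ leads to $o'$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[ag/.style={draw,rounded corners,minimum size=8mm},font=\small]
\node[ag] (n1) at (0,0) {$\neg x_0$};
\node[ag] (p1) at (2.4,0) {$x_0$};
\node[ag] (n2) at (5.2,0) {$\neg x_0$};
\node[ag] (p2) at (7.6,0) {$x_0$};
\node[ag] (s1) at (0,-1.8) {$s_0^1$};
\node[ag] (s0) at (2.4,-1.8) {$s_0^0$};
\node[ag] (oo) at (5.2,-1.8) {$o'$};
\node[ag] (o) at (7.6,-1.8) {$o$};
\node (l) at (-1.8,0) {$\cdots$};
\node (r) at (9.4,0) {$\cdots$};
\node at (1.2,0.8) {reading cell};
\node at (6.4,0.8) {alarm cell};
\draw[line width=2pt] (n1)--(p1);
\draw[line width=2pt] (n2)--(p2);
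\draw[line width=2pt] (s1)--node[below]{$t_0$}(s0);
\draw (l)--(n1); \draw (p2)--(r);
\draw (p1)--node[above]{link}(n2);
\draw (n1)--node[left]{port}(s1);
\draw (p1)--(s0); \draw (n2)--(oo);
\draw (p2)--node[right]{port}(o);
\draw (oo) to[bend left=15] (o);
\draw (oo) to[bend right=15] (o);
\end{tikzpicture}
\caption{Part of the ring of $x_0$ for $b=1$ and $c=2$. Thick edges are heavy and thin edges are light.}
\label{fig:core}
\end{figure}

The items of a cell weigh $pc+(q-2)b+3b=2qb+b$, which exceeds the targets of its two agents by $b$.
For a constraint $C$, the excess $3b$ of its three cells equals the sum of the targets of $e_C$ and $e'_C$.
The excess of the alarm cell, together with the alarm items, equals the sum $3b$ of the targets of $o$ and $o'$.
The excess of a reading cell, together with its token, exceeds the targets of the two readers by $\delta$.
Hence
\begin{equation}\label{eq:weight}
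\text{total weight of the core items}=\sum_i\tau_i+(r+1)\delta.
\end{equation}

An orientation of the core is \emph{feasible} if each agent's utility is at least her target.
For $\beta\in\{0,1\}^{r+1}$, define a vector $u^\beta$, indexed by the core agents, by
\[
u^\beta_i=\begin{cases}c&\text{if $i=s_j^{\beta_j}$ for some $j$, and $i\ne s_0^0$},\\ \tau_i&\text{otherwise.}\end{cases}
\]
Changing $\beta_j$ for $j\ge1$ raises one coordinate and lowers another, whereas changing $\beta_0$ from $0$ to $1$ only raises the coordinate of $s_0^1$.
So these vectors are distinct, and for $\beta\ne\beta'$,
\begin{equation}\label{eq:order}
u^{\beta'}\ge u^\beta\text{ coordinatewise}\iff \beta=(0,\alpha)\text{ and }\beta'=(1,\alpha)\text{ for some }\alpha.
\end{equation}
We say that an orientation with utility vector $u^\beta$ has \emph{type} $\beta$.

\begin{lemma}\label{lem:core}
\begin{enumerate}[label=(\roman*)]
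\item The utility vectors of the feasible orientations are exactly the vectors $u^\beta$ with $\beta$ extendable.
\item In a feasible orientation of type $\beta$, each agent $i$ holds at most $k_i$ items. If $\beta_0=1$, the bundle of $o'$ consists of the two alarm items. If $\beta_0=0$, then $o$ and $o'$ hold one alarm item each.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a feasible orientation.
The bundle of each agent $i$ weighs at least $\tau_i$.
The $r+1$ tokens are held by distinct readers, and the bundle of such a reader $i$ weighs at least $c=\tau_i+\delta$.
By~\eqref{eq:weight}, all these bounds are attained.
So every reader holds exactly one item, her token or her port.
Every other agent $i$ has utility exactly $k_ib$, and hence holds at most $k_i$ items.

If a ring agent holds $\xi$ heavy and $\eta$ light items, then $\xi c+\eta b=qb$, that is, $\xi q+\eta p=pq$.
Thus $p$ divides $\xi$, and $(\xi,\eta)$ is $(p,0)$ or $(0,q)$.
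Call her \emph{true} in the first case and \emph{false} in the second.
A true agent holds all her heavy items and none of her light items, and a false agent does the opposite.
The two agents of a cell share a heavy item, so exactly one of them is true.
The two endpoints of a link share a light item, so exactly one of them is true as well.
Going around each ring, we obtain an assignment $\sigma$ of the variables such that a ring agent is true exactly when her label is true under $\sigma$.
In particular,
\begin{equation}\label{eq:port}
\text{a port is held by its outer endpoint}\iff\text{its label is true under $\sigma$.}
\end{equation}
Each $e_C$ holds exactly one port, so $\sigma$ is a solution of $\Psi$. Let $\beta$ be its restriction to $x_0,\ldots,x_r$.
By~\eqref{eq:port}, the reader $s_j^{\beta_j}$ lacks her port, so she holds $t_j$. The utility vector is therefore $u^\beta$.
If $\beta_0=1$, then $o'$ lacks her port and needs both alarm items.
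If $\beta_0=0$, then $o'$ holds her port and $o$ does not, so each needs one alarm item.
This proves (ii) and one direction of (i).

Conversely, let $\sigma$ be a solution extending $\beta$.
Give each ring agent all her heavy items if her label is true, and all her light items otherwise.
This assigns each link and each item between the two agents of a cell exactly once.
Give the remaining ports to their outer endpoints, so that~\eqref{eq:port} holds. Then $e_C$ has one port and $e'_C$ has two.
Give $t_j$ to $s_j^{\beta_j}$, and distribute the alarm items as in (ii).
The utility vector is $u^\beta$, so this orientation is feasible.
\end{proof}

\subsection{\texorpdfstring{$\Stwo$}{Sigma2p}-Hardness for Any Three Values}\label{sec:abc}
The following averaging argument turns envy-freeness into lower bounds on utilities.

\begin{proposition}\label{prop:average}
Suppose an instance has $n_0+F$ agents, where $F\ge1$, and $F$ disjoint sets of items that agent $i$ values at $\ell_i$ each. If $F\ge n_0\ell_i$, then $v_i(A_i)\ge\ell_i$ in every envy-free allocation $A$.
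\end{proposition}
\begin{proof}
Summing $v_i(A_i)\ge v_i(A_j)$ over all $j$ gives
\[
v_i(A_i)\ge\frac{v_i(M)}{n_0+F}\ge\frac{F\ell_i}{n_0+F}=\ell_i-\frac{n_0\ell_i}{n_0+F}>\ell_i-1,
\]
and both $v_i(A_i)$ and $\ell_i$ are integers.
\end{proof}

\begin{lemma}\label{lem:abc}
For all fixed integers $0\le a<b<c$, \efpo with values in $\{a,b,c\}$ is $\Stwo$-hard.
\end{lemma}
\begin{proof}
Let $n_0$ be the number of core agents, and put $K=2c^2+1$ and $F=n_0Kc$.
We extend the core as follows. Every value that is specified neither in Sect.~\ref{sec:core} nor below equals $a$.
\begin{itemize}
\item Each core agent $i\ne o$ owns $K-k_i$ \emph{private items}, and $o$ owns $2ac$ private items. A private item is worth $c$ to its owner.
\item There are $F$ \emph{filler agents} and $F$ disjoint \emph{packs} of $K$ \emph{filler items} each. Filler agents value every filler item at $c$.
\item In each pack, a core agent $i\ne o$ values the first $k_i$ items at $b$ and the others at $c$. Agent $o$ values the first item at $b$ and the others at $a$.
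\end{itemize}
The instance has polynomial size. Define
\[
\ell_i=\begin{cases}
k_ib+(K-k_i)c&\text{for a core agent $i\ne o$},\\
b+(K-1)a&\text{for $i=o$},\\
Kc&\text{for a filler agent $i$}.
\end{cases}
\]
Every agent $i$ values every pack at $\ell_i\le Kc$.
For each core agent, $\ell_i$ is also her target plus the value of her private items; for $o$ this uses $2ac\cdot c=(K-1)a$.

Give private and filler items weight $c$, so that the weight of every item is the largest value any agent has for it.
By~\eqref{eq:weight}, the total weight is $\sum_i\ell_i+(r+1)\delta$, where the sum is over all agents.

Call an allocation \emph{standard} if the private items go to their owners, each filler agent holds $K$ filler items, and the core items form a feasible orientation.
Its \emph{type} is the type $\beta$ of that orientation.
It gives utility $\ell_i$ to a filler agent $i$, and $\ell_i-\tau_i+u_i^\beta\ge\ell_i$ to a core agent $i$.

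\begin{proposition}\label{prop:standard}
If $v_i(A_i)\ge\ell_i$ for every agent $i$, then $A$ is standard.
\end{proposition}
\begin{proof}
Let the \emph{surplus} of agent $i$ be $v_i(A_i)-\ell_i$, and let the \emph{loss} of an item be its weight minus its value to its holder.
All surpluses and losses are non-negative, and together they sum to $(r+1)\delta$.

For $j=0,\ldots,r$, let $Q_j$ be the sum of the surpluses of $s_j^0$ and $s_j^1$, the losses of their private items, and the loss of $t_j$.
We claim that $Q_j\ge\delta$.
A positive loss on one of these private items equals $c-a>\delta$, and a positive loss on $t_j$ is at least $c-b=\delta$.
If all these losses are zero, then one of the two readers holds $t_j$, values it at $c$, and holds all her private items. Her surplus is then at least $\delta$.
This proves the claim.

The sums $Q_0,\ldots,Q_r$ have no term in common.
Hence each equals $\delta$, and every surplus or loss that occurs in none of them is zero.
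In particular, no item has loss $c-a$.
So every private item is with its owner, and every token is with an endpoint.
Every other core item has zero loss, and is with an endpoint because $a<b$.

Consequently, filler agents hold only filler items.
Each needs at least $K$ of them, so each holds exactly $K$, and none is left for a core agent.
A core agent $i$ must therefore obtain at least $\tau_i$ from core items, so the orientation is feasible.
\end{proof}

\begin{proposition}\label{prop:alarm}
Let $A$ be a standard allocation of type $\beta$. If $\beta_0=1$, then $A$ is not envy-free. If $\beta_0=0$ and each filler agent holds a pack, then $A$ is envy-free.
\end{proposition}
\begin{proof}
Agent $o$ has utility $\ell_o=b+(K-1)a$.
If $\beta_0=1$, then by Lemma~\ref{lem:core}(ii), $o'$ holds both alarm items and $K-2$ private items.
Agent $o$ values this bundle at $2b+(K-2)a>\ell_o$.

Now let $\beta_0=0$, and let each filler agent hold a pack.
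By Lemma~\ref{lem:core}(ii) and $1+2ac\le K$, every bundle has at most $K$ items.
So a filler agent, whose utility is $Kc$, envies nobody.
No agent $i$ envies a filler agent, because a pack is worth $\ell_i$ to her.
It remains to consider distinct core agents $i$ and $j$.

Suppose $i=o$. Apart from filler items and her own private items, she values only her port and the two alarm items above $a$.
Agent $j$ holds at most one of these three, by Lemma~\ref{lem:core}(ii). Hence $v_o(A_j)\le b+(K-1)a=\ell_o$.

Suppose $i\ne o$. The bundle $A_j$ has at most $k_j\le c$ core items, and its other items are worth $a\le c-1$ to $i$. Since $K>2c^2$ and $k_i\le c$,
\[
v_i(A_j)\le c^2+K(c-1)<(K-c)c\le\ell_i.\qedhere
\]
\end{proof}

[Completeness] Suppose $\phi(\alpha,\cdot)$ is unsatisfiable.
By Proposition~\ref{prop:switch} and Lemma~\ref{lem:core}, there is a standard allocation $A$ of type $(0,\alpha)$ in which each filler agent holds a pack.
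It is envy-free by Proposition~\ref{prop:alarm}.
An allocation dominating $A$ would be standard by Proposition~\ref{prop:standard}, and would have type $(1,\alpha)$ by~\eqref{eq:order}.
But $(1,\alpha)$ is not extendable, so $A$ is Pareto-optimal.

[Soundness] Suppose $\phi(\alpha,\cdot)$ is satisfiable for every $\alpha$, and let $A$ be envy-free.
By Propositions~\ref{prop:average} and~\ref{prop:standard}, $A$ is standard.
By Proposition~\ref{prop:alarm}, its type is $(0,\alpha)$ for some $\alpha$.
Since $(1,\alpha)$ is extendable, there is a standard allocation of type $(1,\alpha)$, and it dominates $A$ by~\eqref{eq:order}.
\end{proof}

\subsection{\texorpdfstring{$\Stwo$}{Sigma2p}-Hardness on Sparse Multigraphs}\label{sec:graph}
Let $\mu_i=\max_{g\in M}v_i(g)$.
Every envy-free allocation gives agent $i$ utility at least $\mu_i$, because some bundle contains her favorite item.
For the values $\{0,1,2\}$, this bound can replace the filler agents.

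\begin{lemma}\label{lem:graph}
\efpo is $\Stwo$-hard on graphical instances with values in $\{0,1,2\}$, maximum degree $4$, one pair of parallel edges, and one asymmetric edge.
\end{lemma}
\begin{proof}
Take the core with $b=1$ and $c=2$, where an item is worth $0$ to everyone but its endpoints.
Here $p=1$ and $q=2$, so the two agents of a cell share one edge, and each ring is a cycle of length at least $4$.
All degrees are at most $3$, the readers have degree $2$, the alarm items are the only parallel edges, and $t_0$ is the only asymmetric edge.
We add the following agents and \emph{extra edges}, each valued equally by its two endpoints.
\begin{itemize}
\item Each $e'_C$, and also $o'$, is joined by an edge of value $2$ to her own new agent, a \emph{guard}.
\item Each reader other than $s_0^0$ gets her own triangle of three new agents, whose three edges have value $2$. The reader is joined to one vertex of this triangle by an edge of value $1$.
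\end{itemize}
The resulting instance satisfies the restrictions in the statement.
Among the core agents, $\mu_i=\tau_i+1$ for the readers other than $s_0^0$, and $\mu_i=\tau_i$ for all others. Every new agent has $\mu_i=2$.

[Completeness] Suppose $\phi(\alpha,\cdot)$ is unsatisfiable.
Take a feasible orientation of the core of type $(0,\alpha)$.
Give each guard her edge, give each extra edge of value $1$ to its reader, and orient the triangles cyclically.
In the resulting allocation $A$, every agent $i$ has utility at least $\mu_i$.
The alarm items are split, so any other agent holds at most one edge that $i$ values positively. Thus $A$ is envy-free.

Suppose $B$ dominates $A$. We may assume that $B$ is an orientation.
Each guard keeps her only edge, so no core agent gets more value from extra edges in $B$ than in $A$.
Hence every core agent gets at least as much from core edges in $B$ as in $A$.
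The core orientation of $B$ is therefore feasible, with utility vector at least $u^{(0,\alpha)}$.
As $(1,\alpha)$ is not extendable, Lemma~\ref{lem:core} and~\eqref{eq:order} show that this vector equals $u^{(0,\alpha)}$.
The extra edges contribute the same total to every orientation, so $A$ and $B$ have equal social welfare, a contradiction.

[Soundness] Suppose $\phi(\alpha,\cdot)$ is satisfiable for every $\alpha$, and suppose $A$ is envy-free and Pareto-optimal.
Then $A$ is an orientation in which each agent $i$ gets at least $\mu_i$.
In particular, the guards hold their edges.
So among the core agents, only the readers other than $s_0^0$ can get value from extra edges, and they get at most $1$.
The core orientation is thus feasible; let $\beta$ be its type.
If $\beta_0=1$, then $o$ has utility $1$ and values the bundle of $o'$ at $2$.
Hence $\beta=(0,\alpha)$ for some $\alpha$.
Replacing the core orientation by one of type $(1,\alpha)$, and leaving the extra edges in place, gives an allocation that dominates $A$, a contradiction.
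\end{proof}

\section{Proofs for the Remaining Results in Table~\ref{tab:results}}\label{sec:other}
\subsection{Membership in NP}
The two-agent case is in $\NP$ by~\cite{BT}. The other cases are short.

\begin{lemma}\label{lem:np}
\efpo is in $\NP$ under each of the following restrictions:
\begin{enumerate}[label=(\roman*)]
\item at most one item is disputed;
\item the values lie in a two-element set;
\item each item has the same value for all agents who value it positively;
\item the instance is graphical and has no parallel edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let all agents share a valuation $v$ on $M\setminus\{g\}$, and let $A$ be envy-free with $g\in A_i$. For each $j\ne i$,
\[
v(A_i\setminus\{g\})+v_i(g)\ge v(A_j)\ge v(A_i\setminus\{g\})+v_j(g).
\]
So $g$ is held by an agent who values it most, and $A$ maximizes social welfare. Any envy-free allocation is therefore a certificate.

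(ii) Aziz et al.~\cite{ABLLM} prove that Pareto-optimality of a given allocation can be tested in polynomial time when all agents' item values lie in one two-element set. So an envy-free and Pareto-optimal allocation is a certificate.

(iii) Every non-wasteful allocation maximizes social welfare, so Pareto-optimality is the same as non-wastefulness, which is easy to test.

(iv) The certificate is an allocation giving each agent $i$ at least $\mu_i$. Every envy-free allocation has this property.
Conversely, repeated Pareto-improvements turn such an allocation into a Pareto-optimal one with the same property.
The latter is an orientation, so any other agent holds at most one edge that $i$ values positively.
It is thus envy-free, as observed by Misra and Sethia~\cite{MS}.
\end{proof}

Part (iii) covers graphical instances without asymmetric edges, as well as instances where each item is valued by only one agent.

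\subsection{Hardness for Two Values}
The case $a=0$ of the next lemma is due to Bouveret and Lang~\cite{BL}.

\begin{lemma}\label{lem:two}
For all fixed integers $0\le a<b$, \efpo with values in $\{a,b\}$ is $\NP$-hard.
\end{lemma}
\begin{proof}
We reduce from deciding whether a cubic graph $(V,E)$ has a proper $3$-edge-coloring, which is $\NP$-complete~\cite{Hol}.
Write $|E|=3k$, and put $K=kb+1$ and $F=(|V|+3)Kb$.
The items are the edges, $F$ packs of $K$ filler items each, and the private items listed below.
An agent values the items she \emph{likes} at $b$ and all others at $a$.
\begin{itemize}
\item Each of three \emph{color agents} likes all edges, all filler items, and her own $K-k$ private items.
\item Each $v\in V$ is an agent who likes the three edges at $v$, the first item of each pack, and her own $1+ka$ private items.
\item Each of $F$ filler agents likes all filler items.
\end{itemize}
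Let $\ell_i=Kb$ for color and filler agents, and $\ell_v=(1+ka)b=b+(K-1)a$ for $v\in V$.
Every agent $i$ values every pack at $\ell_i\le Kb$, and $\sum_i\ell_i=b|M|$.

[Completeness] In a proper coloring, every color class has $k$ edges.
Give the classes to the color agents, the private items to their owners, and one pack to each filler agent.
Every item is liked by its holder, so the allocation is Pareto-optimal.
Each agent $i$ has utility $\ell_i$, every bundle has at most $K$ items, and an agent $v\in V$ likes at most one item of any other bundle.
So the allocation is envy-free.

[Soundness] In an envy-free allocation, each agent $i$ gets at least $\ell_i$ by Proposition~\ref{prop:average}.
Since $\sum_i\ell_i=b|M|$, she gets exactly $\ell_i$, and every item is liked by its holder.
Thus the agents in $V$ hold exactly their private items, and the edges are split among the color agents, who hold $K$ items each.
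If a color agent held two edges at $v$, then $v$ would value her bundle at $2b+(K-2)a>\ell_v$ or more.
So the split is a proper coloring.
\end{proof}

\subsection{Combining the Results}\label{sec:combine}
Recall that \efpo is in $\Stwo$ without any restriction.

\begin{theorem}\label{thm:agents}
For every fixed $n\ge3$, \efpo with $n$ additive agents is $\Stwo$-complete, even if all values are positive, $n-1$ agents are identical, and only two items are disputed.
With two agents, or with at most one disputed item, it is in $\NP$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:agents}, Lemma~\ref{lem:np}(i), and the two-agent result of~\cite{BT}.
\end{proof}

\begin{theorem}\label{thm:values}
Let $S$ be a fixed, finite, non-empty set of non-negative integers. \efpo with values in $S$ is in $\classP$ if $|S|=1$, is $\NP$-complete if $|S|=2$, and is $\Stwo$-complete if $|S|\ge3$.
\end{theorem}
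\begin{proof}
If $|S|=1$, every allocation is Pareto-optimal, and an envy-free one exists exactly when $S=\{0\}$ or $n$ divides $|M|$.
For $|S|=2$, use Lemmas~\ref{lem:np}(ii) and~\ref{lem:two}.
For $|S|\ge3$, apply Lemma~\ref{lem:abc} to any three elements of $S$.
\end{proof}

\begin{theorem}\label{thm:graph}
\efpo is $\Stwo$-complete on graphical instances with values in $\{0,1,2\}$, maximum degree $4$, one pair of parallel edges, and one asymmetric edge.
On graphical instances with no parallel edges, or with no asymmetric edge, it is in $\NP$ for arbitrary values and degrees.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:graph} with parts (iii) and (iv) of Lemma~\ref{lem:np}.
\end{proof}

\begin{remark}
The hardness results also hold if items may be left unallocated.
In our instances every item has positive value for some agent, so every incomplete allocation is dominated by a complete one.
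The set of Pareto-optimal allocations is therefore unchanged.
\end{remark}

\section{Proofs for Checking Pareto-Optimality}\label{sec:checking}

\begin{theorem}\label{thm:checking}
Deciding whether a given allocation is Pareto-optimal is $\coNP$-complete
\begin{enumerate}[label=(\roman*)]
\item for instances with values in $\{a,b,c\}$, for all fixed integers $0\le a<b<c$;
\item for graphical instances with values in $\{0,1,2\}$ on simple graphs of maximum degree $3$.
\end{enumerate}
\end{theorem}
\begin{proof}
A dominating allocation certifies a \no answer, so the problem is in $\coNP$.
For hardness, take a 3CNF formula $\phi(y)$ and apply Proposition~\ref{prop:switch} with $r=0$.
By Lemma~\ref{lem:core} and its proof, a feasible orientation of type $(0)$ can be computed in polynomial time, and one of type $(1)$ exists exactly when $\phi$ is satisfiable.

For (i), extend the orientation of type $(0)$ to a standard allocation of the instance in Lemma~\ref{lem:abc}.
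By Proposition~\ref{prop:standard} and~\eqref{eq:order}, it is dominated exactly when $\phi$ is satisfiable.

For (ii), build the core with $b=1$ and $c=2$, but omit the alarm cell, the alarm items, and the agents $o$ and $o'$.
The result is a simple graph of maximum degree $3$.
The omitted part contributes equally to both sides of~\eqref{eq:weight}, so the proof of Lemma~\ref{lem:core}(i) still applies.
If the orientation of type $(0)$ is dominated, then it is dominated by an orientation, which is necessarily feasible.
By~\eqref{eq:order}, this happens exactly when $\phi$ is satisfiable.
\end{proof}

\end{document}
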